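\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\lra}{\longrightarrow}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
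\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Ort}{O}
\DeclareMathOperator{\SO}{SO}

\title{Eigenvectors of Higgs bundles over elliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Franco, Garc\'ia-Prada and Newstead on Higgs bundles over an elliptic curve $X$: for every classical complex group and every topological type, the moduli space defined by locally graded families is a finite quotient of a power of $T^*X$, and it is the normalization of the usual moduli space. The stable objects are found from an eigenvector lemma that needs only Riemann--Roch. We assume no classification of vector bundles or principal bundles, and we use neither flat connections nor the Fourier--Mukai equivalence. We also recover the fibres of the Hitchin map. An appendix shows that the normalization map is an isomorphism of varieties.
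\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Atiyah \cite{atiyah} classified the indecomposable vector bundles over an elliptic curve $X$ in 1957. His results identify the moduli space of semistable bundles of rank $n$ and degree $d$ with $\Sym^h X$, where $h=\gcd(n,d)$ (see \cite{tu}). For a reductive group $G$, the work of Laszlo \cite{laszlo} and of Friedman and Morgan \cite{fm}, among others, presents the moduli space of $G$-bundles of topological type $d$ as the quotient of a power $Z_{G,d}$ of $X$ by a finite group $\Gamma_{G,d}$.

Franco, Garc\'ia-Prada and Newstead \cite{fgn} proved the corresponding theorem for Hitchin's Higgs bundles \cite{hitchin}, when $G$ is one of
\[
\GL(n,\CC),\quad \SL(n,\CC),\quad \PGL(n,\CC),\quad \Sp(2m,\CC),\quad \Ort(n,\CC),\quad \SO(n,\CC).
\]
They introduced the class of \emph{locally graded} families and showed that it has a coarse moduli space
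\begin{equation}\label{eq quotient}
\Nn(G)_d\;\cong\; T^*Z_{G,d}/\Gamma_{G,d},
\end{equation}
whose natural morphism to the usual moduli space of semistable $G$-Higgs bundles,
\begin{equation}\label{eq eta}
\eta:\Nn(G)_d\lra\Mm(G)_d,
\end{equation}
is bijective and is the normalization map.

The existing proofs of results of this kind start from a substantial theory. That of \cite{fgn} uses Atiyah's indecomposable bundles and their tensor products, and results of Ramanan \cite{ramanan} and of \cite{fm} on orthogonal bundles, and then compares the stability of a Higgs bundle with that of its underlying bundle. Thaddeus \cite{thaddeus} had found the normalization for connected reductive $G$ and $d=0$, using non-abelian Hodge theory and Richardson's irreducibility theorem for commuting pairs. The extension to all $d$ in \cite{fgn2} uses the Narasimhan--Seshadri--Ramanathan theorem and the classification of almost commuting pairs \cite{bfm}. For $\GL(n,\CC)$ one can instead use the Fourier--Mukai equivalence; see \cite{hp} for vector bundles and \cite{gnr,groechenig} for Higgs bundles of degree $0$.

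\

Our purpose is to prove the theorem of \cite{fgn}, for all its groups and topological types, without these tools. They are replaced by the following observation. If $(E,\Phi)$ is a Higgs bundle and $V$ is any vector bundle with the same slope as $E$, then there are a line bundle $L$ of degree $0$, a scalar $t$ and a non-zero map
\begin{equation}\label{eq eigenvector}
s:V\otimes L\lra E \qquad\text{with}\qquad \Phi s=ts.
\end{equation}
We think of $s$ as an eigenvector. If $V$ and $(E,\Phi)$ are stable, then $s$ is an isomorphism. One example of a stable bundle of each slope therefore yields all the stable Higgs bundles. If instead $(E,\Phi)$ is a stable orthogonal or symplectic Higgs bundle, we take $V=\Oo$. The eigenvector cannot be isotropic, so it splits off. What remains is to keep track of permutations and signs. The only facts about moduli that we assume are valid in every genus: Jordan--H\"older filtrations, and the existence of the space $\Mm(G)_d$ that appears in the statement.

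Several ingredients come from earlier work. The determinant that produces \eqref{eq eigenvector} is the one used for semistable bundles of degree $0$ by Friedman, Morgan and Witten \cite[Theorem 1.2]{fmw}; here it is applied to $V^*\otimes E$, with no stability hypothesis. Constructing $V$ as a direct image under an isogeny is due to Oda \cite{oda}. The splitting of stable orthogonal objects goes back to \cite{ramanan}, and the model objects and finite groups are those of \cite{fgn}. Finiteness of $\eta$ is proved as in \cite{thaddeus}, with the characteristic polynomial of $\Phi$ in place of that of the monodromy. Descent along an isogeny and properness over the Hitchin base also appear in the recent preprint \cite{pw}, where the reference bundle comes from a unitary representation.

\

The sections are arranged as follows. Section \ref{sc bundles} proves \eqref{eq eigenvector} [Lemma \ref{lm eigenvector}] and constructs $V$ [Lemma \ref{lm V}]. Section \ref{sc definitions} contains only definitions and standard facts. In Section \ref{sc moduli} we find the stable objects [Propositions \ref{pr stable} and \ref{pr stable forms}], list the S-equivalence classes [Proposition \ref{pr classes}] and deduce \eqref{eq quotient} and \eqref{eq eta} [Theorem \ref{tm main}]. Section \ref{sc hitchin} reads off the Hitchin fibres.

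The Appendix is not needed for the main theorem. It constructs the inverse of $\eta$ for all the groups and types above [Theorem \ref{tm normal}]; in \cite{fgn}, normality is established for the first three groups when $n\le4$ and $d=0$. We do not claim normality itself as new. Its counterpart for representations of $\pi_1(X)$ in connected groups is now known \cite{sikora,lny,sy}, and Simpson's isosingularity theorem \cite{simpson} links the two questions. The argument given here works directly with Higgs bundles.

All schemes are of finite type over $\CC$, and points are closed points. Since the moduli functors of \cite{fgn} compare families point by point, we take parameter schemes to be reduced and give $\Mm(G)_d$ its reduced structure. This does not affect its normalization. We make no assertion about nilpotents in the GIT scheme structure.

\section{Two lemmas on vector bundles over elliptic curves}\label{sc bundles}

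Let $(X,x_0)$ be an elliptic curve and put $L_x=\Oo(x)\otimes\Oo(x_0)^{-1}$. The isomorphism $x\mapsto L_x$ from $X$ to $\Pic^0(X)$ defines the group law of $X$, whose $r$-torsion we denote by $X[r]$. The slope of a vector bundle is its degree divided by its rank, and Riemann--Roch reads $\chi(E)=\deg E$.

\begin{lemma}\label{lm eigenvector}
Let $E$ and $V$ be non-zero vector bundles of the same slope and let $\Phi$ be an endomorphism of $E$. There exist $x\in X$, $t\in\CC$ and a non-zero map $s:V\otimes L_x\to E$ such that $\Phi s=ts$.
\end{lemma}

\begin{proof}
The degree of $F=V^*\otimes E\otimes\Oo(x_0)$ equals its rank $N$, so $F$ has $N$ linearly independent sections. Their exterior product is a section of a line bundle of positive degree, and hence vanishes at some point $x$. A non-trivial linear combination of the $N$ sections then vanishes at $x$. Thus
\[
\Hom(V\otimes L_x,E)=H^0(X,F(-x))\neq0 .
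\]
Take for $s$ an eigenvector of $\Phi$ acting on this finite-dimensional space.
\end{proof}

\begin{lemma}\label{lm V}
Let $r\geq1$ and $e$ be coprime integers. There is a stable bundle $V$ of rank $r$ and determinant $\Oo(ex_0)$ such that $V\otimes L_x\cong V$ for all $x\in X[r]$.
\end{lemma}

\begin{proof}
Choose an isogeny $\pi:X'\to X$ of degree $r$, with kernel $K$, and a line bundle $M$ of degree $e$ on $X'$. Then $V=\pi_*M$ has rank $r$ and degree $\chi(V)=\chi(M)=e$. Writing $\sigma_k$ for translation by $k$, we have $\pi^*V\cong\bigoplus_{k\in K}\sigma_k^*M$. This is a sum of line bundles of equal degree, so it is semistable. Hence $V$ is semistable, and it is stable because $\gcd(r,e)=1$.

Let $x=\pi(x')\in X[r]$, so that $rx'\in K$. Adding up divisors in the group $X'$ gives
\[
\pi^*L_x\cong L'_{rx'},\qquad \sigma_k^*M\cong M\otimes L'_{-ek},
\]
where the $L'$ are the analogous line bundles on $X'$. As $e$ is prime to the order of $K$, some $k\in K$ satisfies $-ek=rx'$. Then
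\[
V\otimes L_x\cong\pi_*(M\otimes\pi^*L_x)\cong\pi_*\sigma_k^*M\cong V.
\]
Finally, replacing $V$ by $V\otimes L_y$ multiplies its determinant by $L_{ry}$, so we can arrange that $\det V\cong\Oo(ex_0)$.
\end{proof}

\section{Higgs bundles and their moduli problems}\label{sc definitions}

We follow the definitions of \cite{fgn}. Fix a trivialization of the canonical bundle and write $A$ for the algebraic group $T^*X=X\times\CC$. We regard $X$ as the subgroup $X\times\{0\}$.

\subsection{Linear and projective Higgs bundles}

A \emph{Higgs bundle} is a vector bundle $E$ together with an endomorphism $\Phi$. Its dual is $(E^*,-\Phi^t)$. For $a=(x,t)\in A$ we write $L_a$ for the Higgs bundle $(L_x,t)$, so that $L_a^*\cong L_{-a}$. The Poincar\'e bundle makes the $L_a$ into a family over $A$.

A Higgs bundle is \emph{semistable} (resp.\ \emph{stable}) if every non-zero proper $\Phi$-invariant subbundle has slope at most (resp.\ less than) that of $E$. The semistable Higgs bundles of a fixed slope form an abelian category, closed under extensions, whose simple objects are the stable ones. In particular, a non-zero morphism between stable Higgs bundles of the same slope is an isomorphism. The \emph{graded object} $\gr(E,\Phi)$ is the direct sum of the Jordan--H\"older factors.

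An $\SL(n,\CC)$-Higgs bundle is a Higgs bundle of rank $n$ with $\det E\cong\Oo$ and $\tr\Phi=0$. A $\PGL(n,\CC)$-Higgs bundle of type $d \bmod n$ is a Higgs bundle of rank $n$ and degree $d$ with $\tr\Phi=0$, taken up to tensoring by the line bundles $L_y$, $y\in X$. In both cases semistability, graded objects and families are induced by those of Higgs bundles. We refer to $\GL(n,\CC)$, $\SL(n,\CC)$ and $\PGL(n,\CC)$ as the \emph{linear cases}.

\subsection{Higgs bundles with a bilinear form}

A \emph{symplectic} or \emph{orthogonal} Higgs bundle carries a non-degenerate form $\Theta$, alternating or symmetric respectively, such that
\[
\Theta(\Phi u,v)+\Theta(u,\Phi v)=0 .
\]
Its degree is $0$. It is \emph{semistable} (resp.\ \emph{stable}) if every non-zero $\Phi$-invariant isotropic subbundle has degree $\le0$ (resp.\ $<0$). Direct sums of these objects are understood to be orthogonal. For a Higgs bundle $F$, we write $\HH(F)$ for $F\oplus F^*$ with its standard alternating or symmetric form.

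A semistable object has a flag $0=E_0\subset\dots\subset E_k$ of invariant isotropic subbundles such that each $E_i/E_{i-1}$ is a stable Higgs bundle of degree $0$, and $E_k^\perp/E_k$, with its induced form, is stable or zero. The graded object
\begin{equation}\label{eq gr}
\gr(E,\Theta,\Phi)=(E_k^\perp/E_k)\oplus\bigoplus_{i=1}^k\HH(E_i/E_{i-1})
\end{equation}
is well defined up to isomorphism and is topologically isomorphic to $(E,\Theta)$. The type $d$ of an orthogonal Higgs bundle is its pair of Stiefel--Whitney classes $(w_1,w_2)$. In the symplectic case there is only one type.

An $\SO(n,\CC)$-Higgs bundle is an orthogonal one together with an \emph{orientation}, that is, a section $\tau$ of $\det E$ with square $1$ for the form induced by $\Theta$. The only other orientation is $-\tau$. For $n\ne2$, semistability is that of the orthogonal Higgs bundle, and \eqref{eq gr} is oriented through $\det\gr E=\det E$. If $L$ has rank $1$, we orient $\HH(L)$ by $\sqrt{-1}\,u\wedge u^*$, where $u$ and $u^*$ are dual local frames of $L$ and $L^*$. The group $\SO(2,\CC)$ is $\GL(1,\CC)$, and we count it among the linear cases.

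\subsection{The two moduli problems}

Two semistable $G$-Higgs bundles are \emph{S-equivalent} when their graded objects are isomorphic. Two families parametrized by $Y$ are S-equivalent when their members at each point of $Y$ are. The functor of S-equivalence classes of semistable families of type $d$ has a quasi-projective coarse moduli space $\Mm(G)_d$ \cite{nitsure,simpson}. This means that the points of $\Mm(G)_d$ are the S-equivalence classes, that each family defines a morphism $Y\to\Mm(G)_d$, and that this natural transformation is universal among those to schemes. We consider only types $d$ for which semistable objects exist.

A semistable family is \emph{locally graded} if, Zariski locally on $Y$, it is S-equivalent to a family of the following form:
\begin{itemize}
\item in the linear cases, $\bigoplus_i\Ff_i$, where the $\Ff_i$ are families of stable Higgs bundles of the same slope;
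\item in the other cases, $J\oplus\bigoplus_i\HH(\Ff_i)$, where $J$ is zero or a fixed stable object and the $\Ff_i$ are families of Higgs bundles of rank $1$ and degree $0$. For $\SO(n,\CC)$, the object $J$ is oriented and the sum has the product orientation.
\end{itemize}
These families define a subfunctor. Its coarse moduli space, whose existence is part of Theorem \ref{tm main}, is denoted by $\Nn(G)_d$.

\section{Description of the moduli spaces}\label{sc moduli}

\subsection{Stable objects from eigenvectors}

Take $r$, $e$ and $V$ as in Lemma \ref{lm V}. For $a=(x,t)\in A$, put $V_a=(V\otimes L_x,\,t\id)$.

\begin{proposition}\label{pr stable}
The stable Higgs bundles of slope $e/r$ are exactly the $V_a$, and $V_a\cong V_b$ if and only if $ra=rb$.
\end{proposition}

\begin{proof}
Each $V_a$ is stable because $V$ is. If $(E,\Phi)$ is stable of slope $e/r$, Lemma \ref{lm eigenvector} gives a non-zero morphism $V_a\to(E,\Phi)$, which must be an isomorphism. The determinant of $V_a$ is $\Oo(ex_0)\otimes L_{rx}$ and the trace of its Higgs field is $rt$, so $V_a$ determines $ra$. By Lemma \ref{lm V}, $ra$ determines $V_a$.
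\end{proof}

We call $ra\in A$ the \emph{coordinate} of $V_a$. Being given by a determinant and a trace, it defines a morphism $Y\to A$ for every family of stable Higgs bundles over $Y$. In slope $0$ we have $r=1$ and $V_a=L_a$.

For $x\in X[2]$, let $J_x$ be the line bundle $L_x$ with zero Higgs field and a non-degenerate symmetric form. It is unique up to isomorphism. For a subset $I\subseteq X[2]$, put $J_I=\bigoplus_{x\in I}J_x$.

\begin{proposition}\label{pr stable forms}
No non-zero symplectic Higgs bundle is stable. The non-zero stable orthogonal Higgs bundles are exactly the $J_I$ with $I\neq\emptyset$.
\end{proposition}

\begin{proof}
Let $(E,\Theta,\Phi)$ be stable and non-zero. Lemma \ref{lm eigenvector} with $V=\Oo$ gives a non-zero $s:L_x\to E$ with $\Phi s=ts$. The line subbundle generated by its image is invariant of degree $\geq0$, so it is not isotropic. Thus $\Theta(s,s)$ is a non-zero section of the line bundle $L_{-2x}$ of degree $0$. It follows that $\Theta$ is not alternating, that $2x=0$, and that $\Theta(s,s)$ has no zeros. Moreover
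\[
2t\,\Theta(s,s)=\Theta(\Phi s,s)+\Theta(s,\Phi s)=0,
\]
so $t=0$. Hence $E=J_x\oplus J_x^\perp$, where $J_x^\perp$ is invariant and is again stable or zero. By induction $E$ is a sum of objects $J_x$. None occurs twice, since $J_x\oplus J_x$ contains the invariant isotropic subbundle $\{(u,\sqrt{-1}\,u)\}$ of degree $0$.

Conversely, $J_I$ is a sum of pairwise non-isomorphic line bundles of degree $0$. A non-zero subbundle of degree $\geq0$ is therefore the sum of some of them, and is not isotropic.
\end{proof}

\begin{corollary}\label{co graded}
The graded objects of the semistable symplectic or orthogonal Higgs bundles of rank $n$ and type $d$ are the sums
\begin{equation}\label{eq model forms}
J_I\oplus\HH(L_{z_1})\oplus\dots\oplus\HH(L_{z_m}),\qquad z_i\in A,\quad 2m=n-|I|,
\end{equation}
where $I\subseteq X[2]$ depends only on $n$ and $d$, and is empty in the symplectic case.
\end{corollary}

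\begin{proof}
By the two propositions, \eqref{eq gr} has the form \eqref{eq model forms}. Conversely, \eqref{eq model forms} is semistable and is its own graded object. It remains to recover $I$ in the orthogonal case. Each $\HH(L_z)$ is topologically trivial, so the total Stiefel--Whitney class is $\prod_{x\in I}(1+w_1(J_x))$. The map $x\mapsto w_1(J_x)$ identifies $X[2]$ with $H^1(X,\ZZ_2)$, where the product of two distinct non-zero classes is non-zero. Hence $w_1=\sum_{x\in I}x$, and $w_2\neq0$ exactly when $I\setminus\{0\}$ has two or three elements. These data determine $I\setminus\{0\}$, and the congruence $|I|\equiv n \pmod 2$ decides whether $0\in I$.
\end{proof}

The subsets $I$ with $k$ elements are the types labelled $(k,a)$ in \cite{fgn}. For $\SO(n,\CC)$ we have $w_1=0$. So, for $n$ even and odd respectively, $I$ is $\emptyset$ and $\{0\}$ when $w_2=0$, and it is $X[2]$ and $X[2]\setminus\{0\}$ when $w_2\neq0$.

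\subsection{The S-equivalence classes}

In the linear cases write $h=\gcd(n,d)$, $n=hr$ and $d=he$, where $d=0$ for $\SL(n,\CC)$. In the other cases put $r=1$ and take $I$ and $m$ from Corollary \ref{co graded}. Let
\[
A^h_0=\{z\in A^h : z_1+\dots+z_h=0\}\cong A^{h-1}.
\]
The symmetric group $\sym_h$ permutes the entries, and $X[h]$ acts by adding the same point to all of them. Let $\Gamma_m=\ZZ_2^m\rtimes\sym_m$ act on $A^m$ by sign changes and permutations, and let $\Delta_m\subset\Gamma_m$ be the subgroup in which the number of sign changes is even. Define a variety $P$ and a finite group $\Gamma=\Gamma_{G,d}$ by the table
\begin{equation}\label{eq table}
\renewcommand{\arraystretch}{1.25}
\begin{array}{l|c|c}
G & P & \Gamma\\ \hline
\GL(n,\CC) & A^h & \sym_h\\
\SL(n,\CC) & A^n_0 & \sym_n\\
\PGL(n,\CC) & A^h_0 & \sym_h\times X[h]\\
\Sp(2m,\CC),\ \Ort(n,\CC) & A^m & \Gamma_m\\
\SO(n,\CC),\ I\neq\emptyset & A^m & \Gamma_m\\
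\SO(2m,\CC),\ I=\emptyset & A^m & \Delta_m
\end{array}
\end{equation}
Separating the two components of each $z_i=(x_i,t_i)$ gives $P=Z\times C\cong T^*Z$, where $Z=Z_{G,d}$ is isomorphic to a power of $X$ and $C$ is a vector space.

To $z\in P$ we attach a $G$-Higgs bundle $E_z$. In the linear cases it is the direct sum of the stable Higgs bundles of slope $e/r$ with coordinates $z_1,\dots,z_h$. In the other cases it is \eqref{eq model forms}; for $\SO(n,\CC)$ we fix an orientation of $J_I$ when $I\ne\emptyset$ and use the product orientation.

\begin{proposition}\label{pr classes}
The assignment $z\mapsto E_z$ induces a bijection from $P/\Gamma$ to the set of S-equivalence classes of semistable $G$-Higgs bundles of type $d$.
\end{proposition}

\begin{proof}
For $\GL(n,\CC)$ this is Proposition \ref{pr stable} together with the Jordan--H\"older theorem. For $\SL(n,\CC)$, the conditions on determinant and trace say that $\sum z_i=0$. For $\PGL(n,\CC)$, the trace condition says that $\sum z_i\in X$. Tensoring by $L_y$ adds to every $z_i$ the point $ry$, which is arbitrary in $X$. So we can arrange that $\sum z_i=0$, and the translations preserving this equation form $X[h]$.

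For $\Sp(2m,\CC)$ and $\Ort(n,\CC)$, every graded object is some $E_z$ by Corollary \ref{co graded}. The summands of the underlying Higgs bundle determine the $z_i$ up to order and sign. Conversely, neither order nor sign matters, as $\HH(L_{z_i})\cong\HH(L_{-z_i})$.

For $\SO(n,\CC)$ with $I\neq\emptyset$, multiplication by $-1$ on one summand $J_x$ is an automorphism reversing the orientation. So the classes are the same as for $\Ort(n,\CC)$.

Finally take $\SO(2m,\CC)$ with $I=\emptyset$. Permuting the planes $\HH(L_{z_i})$ preserves the orientation, and exchanging the two lines of one plane reverses it. Hence $E_{\gamma z}$ is isomorphic to $E_z$ for $\gamma\in\Delta_m$, and to $E_z$ with the opposite orientation for $\gamma\in\Gamma_m\setminus\Delta_m$. In particular every class occurs. If some $2z_i=0$, the orbits $\Gamma_mz$ and $\Delta_mz$ coincide and there is nothing more to prove. Otherwise we must show that no automorphism of the orthogonal Higgs bundle $E_z$ reverses its orientation. For this we may change signs so that $z_i\neq-z_j$ for all $i,j$. Then $E_z=\HH(F)$ with $F=\bigoplus L_{z_i}$, and there are no non-zero morphisms between $F$ and $F^*$. Every automorphism is thus of the form $g\oplus(g^t)^{-1}$, and has determinant $1$.
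\end{proof}

\subsection{The moduli spaces}

By Proposition \ref{pr classes}, a semistable family $\Ff$ over $Y$ defines a map of sets $c_\Ff:Y\to P/\Gamma$.

\begin{theorem}\label{tm main}
Let $G$ be $\GL(n,\CC)$, $\SL(n,\CC)$, $\PGL(n,\CC)$, $\Sp(2m,\CC)$, $\Ort(n,\CC)$ or $\SO(n,\CC)$, let $d$ be a topological type, and take $P\cong T^*Z_{G,d}$ and $\Gamma=\Gamma_{G,d}$ from \eqref{eq table}.
\begin{enumerate}[(i)]
\item The functor of locally graded families has a coarse moduli space, and
\[
\Nn(G)_d\cong P/\Gamma .
\]
\item The natural morphism $\eta:\Nn(G)_d\to\Mm(G)_d$ is finite and bijective. The space $\Mm(G)_d$ is irreducible and $\eta$ is its normalization.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) If $\Ff$ is locally graded, then $c_\Ff$ is a morphism: locally it is given by the coordinates of the families $\Ff_i$, followed by the quotient map. For $\PGL(n,\CC)$ these coordinates lie in $A^h$, and the map to use is
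\begin{equation}\label{eq pgl}
A^h\lra A^h/A\cong A^h_0/X[h]\lra P/\Gamma,
\end{equation}
where $A$ is embedded diagonally. So $c$ is a natural transformation, and it is bijective on points by Proposition \ref{pr classes}.

To see that it is universal, let $\widetilde P$ be the preimage of $P$ under multiplication by $r$ in $A^h$ (or $A^m$). The map $q:\widetilde P\to P\to P/\Gamma$ is a composite of two quotients by finite groups, so every morphism from $\widetilde P$ that is constant on the fibres of $q$ factors uniquely through $q$. By means of the Poincar\'e bundle, the objects $\bigoplus_i V_{a_i}$, or the objects \eqref{eq model forms}, form a locally graded family $\Ee$ over $\widetilde P$ with $c_\Ee=q$.

Now let $\psi$ be a natural transformation from our functor to a scheme $N$. The point $\psi(\Ff)(y)$ depends only on the class of $\Ff_y$. Hence $\psi(\Ee)=g\circ q$ for a unique morphism $g:P/\Gamma\to N$. For every locally graded $\Ff$, the morphisms $\psi(\Ff)$ and $g\circ c_\Ff$ then agree on points, and so are equal.

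(ii) Taking $N=\Mm(G)_d$ gives $\eta$. It is bijective by Proposition \ref{pr classes}, so $\Mm(G)_d$ is irreducible. The characteristic polynomial of the Higgs field defines a morphism from $\Mm(G)_d$ to an affine space $\CC^n$. The composite
\[
P=Z\times C\lra\Mm(G)_d\lra\CC^n
\]
is the projection onto $C$ followed by a map $C\to\CC^n$. The latter is finite, because each $t_i/r$ is a root of the monic characteristic polynomial. As $Z$ is projective, the composite is proper. Since $\Mm(G)_d$ is separated, $P\to\Mm(G)_d$ is proper, and hence so is $\eta$. Being bijective, $\eta$ is finite and, in characteristic $0$, birational. Its source $P/\Gamma$ is normal, so it is the normalization.
\end{proof}

\begin{remark}
The comparison between the stability of a Higgs bundle and that of its underlying vector bundle, which is the first step in \cite{fgn}, is here a consequence. By Proposition \ref{pr stable}, a stable Higgs bundle has a stable underlying bundle. The semistable case follows by taking extensions.
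\end{remark}

\section{The Hitchin map}\label{sc hitchin}

The Hitchin map \cite{hitchin2} evaluates the invariant polynomials of $G$ on the Higgs field. As in \cite{fgn}, we regard it as a map from $\Nn(G)_d$ onto its image $B(G,d)$. Fibres are given their reduced structure.

\begin{proposition}
The Hitchin map is the projection $(Z\times C)/\Gamma\to C/\Gamma$ followed by a bijective morphism $C/\Gamma\to B(G,d)$. Its fibre over the image of $t\in C$ is $Z/\Gamma(t)$, where $\Gamma(t)$ is the stabilizer of $t$.
\end{proposition}

\begin{proof}
The invariant polynomials are generated by the coefficients of the characteristic polynomial, together with the Pfaffian for $\SO(n,\CC)$ with $n$ even. On $E_z$, the roots of the characteristic polynomial are the $t_i/r$, each $r$ times, in the linear cases, and otherwise they are the $\pm t_i$ together with $|I|$ zeros. The Pfaffian is a fixed non-zero multiple of $t_1\cdots t_m$ if $I=\emptyset$, and is zero otherwise. These data determine, and are determined by, the orbit $\Gamma t$. The fibre is therefore $(Z\times\Gamma t)/\Gamma\cong Z/\Gamma(t)$.
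\end{proof}

In the linear cases, let $m_1,\dots,m_\ell$ be the multiplicities of the distinct entries of $t$. In the other cases, let them be the multiplicities of the non-zero entries up to sign, and let $m_0$ be the number of zero entries. Put $S=\prod_{j=1}^\ell\Sym^{m_j}X$. The Abel--Jacobi maps make $S$ a bundle over $X^\ell$ with fibre $\prod_j\PP^{m_j-1}$. Let $S_0\subset S$ be the locus where the sum of all the points is $0$.

\begin{corollary}
The Hitchin fibre is $S$ for $\GL(n,\CC)$, $S_0$ for $\SL(n,\CC)$ and $S_0/X[h]$ for $\PGL(n,\CC)$. It is $\PP^{m_0}\times S$ when $\Gamma=\Gamma_m$, and $(X^{m_0}/\Delta_{m_0})\times S$ when $\Gamma=\Delta_m$. In every case the general fibre is isomorphic to $X^{\dim Z}$.
\end{corollary}

\begin{proof}
The stabilizer of $t$ in $\sym_h$ is $\prod_j\sym_{m_j}$, and $X[h]$ acts trivially on $C$. In the other cases we may apply an element of $\Gamma_m$, which normalizes $\Delta_m$, so that entries equal up to sign become equal. The stabilizer is then the product of $\prod_{j\geq1}\sym_{m_j}$ with $\Gamma_{m_0}$ or $\Delta_{m_0}$, and $X^{m_0}/\Gamma_{m_0}\cong\Sym^{m_0}\PP^1\cong\PP^{m_0}$. For general $t$ the fibre is $Z$, except for $\PGL(n,\CC)$, where it is $Z/X[h]\cong X^h/X\cong X^{h-1}$.
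\end{proof}

\appendix

\section{Normality of the moduli spaces}

We show that $c_\Ff$ is a morphism for every semistable family, locally graded or not. The idea is to evaluate functions on $A$ at a Higgs bundle, as one evaluates polynomials at a matrix. We use the evaluation map of \cite[Theorem 1.2]{fmw}, whose cokernel is an elementary version of the Fourier--Mukai transform. The use of traces and Pfaffians is modelled on the invariant theory of commuting matrices \cite{hunziker,sikora,sxx}.

By Proposition \ref{pr stable}, the Jordan--H\"older factors of a semistable Higgs bundle of degree $0$ are of the form $L_{a_i}$. We call the points $a_i=(x_i,t_i)\in A$ its \emph{eigenvalues}.

\begin{lemma}\label{lm calculus}
Let $\Ff$ be a family of semistable Higgs bundles of degree $0$ over $Y$. Let $U\subset X$ be a non-empty open set, let $p\in X\setminus U$, and put $W=U\times\CC$.
\begin{enumerate}[(i)]
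\item The set of $y\in Y$ for which all the eigenvalues of $\Ff_y$ lie in $W$ is open.
\item Suppose that this set is $Y$. For each $f\in\Oo(W)$ there is an endomorphism $T_f$ of the vector bundle $\Ff|_{\{p\}\times Y}$ which, at each $y$, preserves the flag induced by any Jordan--H\"older filtration of $\Ff_y$ and acts on its quotients by the scalars $f(a_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho:X\times Y\to Y$ be the projection. Each $\Ff_y(x_0)$ is an iterated extension of the line bundles $\Oo(x_i)$, so its $H^1$ vanishes. Thus $R^1\rho_*\Ff(x_0)=0$, and $\Hh=\rho_*\Ff(x_0)$ is a vector bundle with fibres $H^0(X,\Ff_y(x_0))$. Consider $\ev:\rho^*\Hh\to\Ff(x_0)$. On $X\times\{y\}$ it is triangular, and its diagonal entries are the canonical maps $\Oo\to\Oo(x_i)$. So $\det\ev$ vanishes there exactly at the $x_i$. Since $X\setminus U$ is finite, (i) follows.

In the situation of (ii), $\ev$ is injective and its cokernel $\Qq$ is supported in $U\times Y$. Hence $\Oo(W)=\Oo(U)[t]$ acts on $\rho_*\Qq$, with $t$ acting as the Higgs field. The connecting homomorphism, and the restriction of $\ev$ to $\{p\}\times Y$, give isomorphisms
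\[
\rho_*\Qq\cong H^1(X,\Oo)\otimes\Hh\cong\Hh\cong\Ff|_{\{p\}\times Y},
\]
once we fix bases of the lines $H^1(X,\Oo)$ and $\Oo(x_0)|_p$. Let $T_f$ correspond to the action of $f$.

This construction commutes with restriction to a point $y$, because $\ev$ remains injective on $X\times\{y\}$. It also commutes with morphisms between semistable Higgs bundles of degree $0$ with eigenvalues in $W$. So $T_f$ preserves the flag, and it suffices to compute it for $L_a$ with $a=(x,t)$. There $\Qq$ is the skyscraper sheaf of length $1$ at $x$, and $T_f=f(a)$.
\end{proof}

\begin{theorem}\label{tm normal}
For all $G$ and $d$ as in Theorem \ref{tm main}, $\eta$ is an isomorphism of varieties.
\end{theorem}

\begin{proof}
It suffices to show that $c_\Ff$ is a morphism for every semistable family $\Ff$, since the universal property of $\Mm(G)_d$ then provides the inverse of $\eta$. We work near a point $y_0\in Y$, and write $z$ for a representative of $c_\Ff(y)$. Two algebraic facts will be used. First, for any vector space $R$, the symmetric tensors in $R^{\otimes k}$ are spanned by the $f^{\otimes k}$ with $f\in R$. Second, by Newton's identities, $f(z_1)\cdots f(z_k)$ is a polynomial in the sums $\sum_if(z_i)^j$.

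\emph{The linear cases.} Take first $G=\GL(n,\CC)$. Choose an affine open $U\subset X$ such that $W=U\times\CC$ contains the $z_i$ at $y_0$. By the two facts, the ring of the affine open set $W^h/\sym_h$ is generated by the sums $\sum_if(z_i)$ with $f\in\Oo(W)$.

The bundle $V^*\otimes V$ is semistable of degree $0$, since its pull-back by the isogeny of Lemma \ref{lm V} is a sum of line bundles of degree $0$. It has rank $r^2$ and receives a non-zero map from each $L_x$ with $x\in X[r]$, so these are its Jordan--H\"older factors. Hence $V^*\otimes\Ff_y$ is semistable of degree $0$, and its eigenvalues are, for each $i$, the $r^2$ solutions of $ra=z_i$. Apply Lemma \ref{lm calculus} to $V^*\otimes\Ff$, the preimage of $U$ under multiplication by $r$, and the function $\tilde f(a)=f(ra)$. Near $y_0$ we find that the $z_i$ stay in $W$ and that
\[
\sum_if(z_i)=r^{-2}\tr T_{\tilde f}
\]
is a regular function of $y$. So $c_\Ff$ is a morphism. The case of $\SL(n,\CC)$ follows because $A^n_0/\sym_n$ is a closed subvariety of $A^n/\sym_n$. That of $\PGL(n,\CC)$ follows because \eqref{eq pgl} factors through $A^h/\sym_h$.

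\emph{The other cases.} An isotropic flag as in \eqref{eq gr}, completed by its orthogonal complements, shows that the Higgs bundle underlying $\Ff_y$ is semistable, and that its eigenvalues are the $\pm z_i$ and the points of $I$. Choose an affine open $U=-U$ and a point $p\notin U$, and shrink $Y$, so that all the eigenvalues lie in $W=U\times\CC$. Write $\Oo(W)=R_+\oplus R_-$ as the sum of its even and odd parts. The invariants in $\Oo(W)^{\otimes m}$ of all sign changes form $R_+^{\otimes m}$, and those of the even sign changes form $R_+^{\otimes m}\oplus R_-^{\otimes m}$. So the ring of $W^m/\Gamma_m$ is generated by the sums $\sum_if(z_i)$ with $f$ even. For $W^m/\Delta_m$ we must add the products $\prod_if(z_i)$ with $f$ odd.

If $f$ is even, then $2\sum_if(z_i)=\tr T_f-\sum_{x\in I}f(x)$ is regular on $Y$. Now let $\Gamma=\Delta_m$ and let $f$ be odd. Consider the alternating form
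\[
\omega(u,v)=\Theta(T_fu,v)-\Theta(T_fv,u)
\]
on $\Ff|_{\{p\}\times Y}$. Its Pfaffian with respect to the orientation $\tau$ is a regular function on $Y$. To compute it at $y$, take an invariant isotropic flag of $\Ff_y$ with quotients $L_{a_1},\dots,L_{a_m}$. In the fibre at $p$, choose $u_1,\dots,u_m$ adapted to this flag, and $v_1,\dots,v_m$ with $\Theta(u_i,v_j)=\delta_{ij}$ and $\Theta(v_i,v_j)=0$. By Lemma \ref{lm calculus}, applied to the completed flag,
\[
\omega(u_i,u_j)=0,\qquad \omega(u_i,v_j)=0\ \text{ for } i<j,\qquad \omega(u_i,v_i)=f(a_i)-f(-a_i)=2f(a_i).
\]
Write $\tau=\epsilon\,(\sqrt{-1})^m\,u_1\wedge v_1\wedge\dots\wedge u_m\wedge v_m$ with $\epsilon=\pm1$. Up to a non-zero constant depending only on $m$, the Pfaffian is $\epsilon\prod_if(a_i)$. On the other hand, $c_\Ff(y)$ is represented by $z=(\epsilon a_1,a_2,\dots,a_m)$, so this product is $\prod_if(z_i)$. It is therefore regular on $Y$, and $c_\Ff$ is a morphism.
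\end{proof}

\begin{remark}
The group $\Gamma$ acts faithfully on $P$, and the stabilizer of a point acts on the tangent space as on $C\oplus C$, hence without pseudo-reflections. By the Chevalley--Shephard--Todd theorem, $\Mm(G)_d$ is singular exactly at the classes of those $z$ with non-trivial stabilizer. When $\Gamma$ is $\sym_h$ or $\Gamma_m$, this says that the Higgs bundle underlying $E_z$ has a repeated summand, which is the criterion of \cite{fgn}.

The 2013 arXiv version of \cite{fgn} states the same criterion in the two remaining cases, where it needs to be adjusted. For $\PGL(2,\CC)$ with $d=0$, the point $(u,-u)$, with $u\in X$ of order $4$, has distinct summands and a non-trivial stabilizer. For $\Delta_m$, a general point $(0,z_2,\dots,z_m)$ has a repeated summand and a trivial stabilizer.
\end{remark}

\end{document}
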